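\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\D}{\mathcal{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Sellers of Perfect Complements:\\ Exact Efficiency Loss and Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Cournot's pricing game among sellers of perfect complements. For two sellers, $n$ demand levels and total demand $D$, Babaioff, Blumrosen and Nisan (2017) bounded the price of stability by $O(\min\{2^n,\sqrt D\})$, and asked whether best-response dynamics always converge.

We determine the exact price of stability, for both revenue and welfare, for every $n$, every $D$ and every number of sellers. We also show that best-response dynamics always reach an equilibrium in finitely many moves. For two sellers we find the worst-case number of moves up to an additive constant. For many sellers we show that it is exponential in $n$.
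\end{abstract}

\section{Introduction}

This paper concerns a market with $k\ge2$ firms whose goods are useful only when bought together. Firm $i$ posts a price $p_i$ and earns $p_i\cdot\D(p_1+\dots+p_k)$, where $\D$ is the demand for the bundle. The model is due to Cournot \cite{Cou}, who noticed that such firms charge more in total than a single owner of all the goods would, to the detriment of the buyers and of the firms themselves.

Babaioff, Blumrosen and Nisan \cite{BBN17} measured this loss for two sellers facing a step demand function. Their parameters are the number $n$ of \emph{demand levels} and the \emph{total demand} $D$, which is the ratio of the largest demand to the smallest positive one. They proved that the optimal welfare and the monopolist revenue exceed the revenue of the best equilibrium by a factor of $O(\min\{2^n,\sqrt D\})$, and that neither term can be improved as a function of its own parameter. They also proved that best-response dynamics converge when $n=2$, and left every $n\ge3$ open. We take up the two questions that remain: \emph{How much is lost in a market with given $k$, $n$ and $D$? Do sellers who keep best responding ever stop, and if so, when?}

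Our first result answers the first question exactly. Let
\[
F(k,n,D)=\left(\frac{k}{1+(k-1)D^{-1/(n-1)}}\right)^{n-1}.
\]

\begin{theorem}\label{thm:main-pos}
Let $k,n\ge2$, $D>1$ and $F=F(k,n,D)$. In every instance with these parameters, the monopolist revenue is at most $F$ times the revenue of the best equilibrium, and the optimal welfare is at most $\frac{kF-1}{k-1}$ times that revenue. Neither factor can be lowered for any triple $(k,n,D)$, even if equilibrium revenue is replaced by equilibrium welfare.
\end{theorem}

We have $F\le\min\{k^{n-1},D^{1-1/k}\}$, and the two terms are the limits of $F$ as $D\to\infty$ and as $n\to\infty$. For two sellers,
\[
F(2,n,D)=\frac{\sqrt D}{\cosh^{n-1}\!\big(\frac{\ln D}{2(n-1)}\big)} .
\]
The bound of \cite{BBN17} describes the two extremes of this formula, and between them it can be too large by a power of $D$. For example, when $D=4^{n-1}$ it gives $O(\sqrt D)$, whereas $F=(8/5)^{n-1}<D^{0.34}$. Our proof in fact gives the exact loss for every fixed vector of demands.

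We next turn to dynamics. Following \cite{BBN17}, we measure time in terms of $W$, the ratio of the largest demand to the smallest difference between two demand levels. When each buyer wants one bundle, $W$ is at most the number of buyers.

\begin{theorem}\label{thm:main-dyn}
For any number of sellers, best-response dynamics stop at a non-trivial equilibrium, whatever the starting prices, the order of moves and the choice among best responses. Moreover:
\begin{itemize}
\item With two sellers there are at most $2W+13$ moves, for every $n$. As a function of $W$, this is optimal up to the additive constant.
\item With $k$ sellers there are at most $(k+n)W3^n$ moves. For fixed $k$ there are $O(Wn^{k+3})$ moves.
\item (Slow convergence.) There are instances with $k,W=O(n)$ and $D=O(1)$ in which the dynamics can make $2^{\Omega(n)}$ moves. More generally, $kW2^{\Omega(n)}$ moves occur with $k/n$ and $W/n$ arbitrarily large.
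\end{itemize}
\end{theorem}

This settles the open problem of \cite{BBN17}. The convergence time is polynomial if either the number of sellers or the number of levels is fixed, and can be exponential when both grow. Our bounds do not determine the base of the exponent, and the slow dynamics use a carefully chosen order of moves.

\medskip
\noindent\textbf{Open Problem:} \emph{Is the number of moves polynomial in $k$ and $W$ when the sellers take turns in a cyclic or a random order?}

\medskip
\noindent\textbf{More related work.}
Our efficiency analysis starts from the symmetrized best responses of \cite{BBN17}. For $k=2$, the appendix of that paper gives the factors $2^{n-1}$ and $\sqrt D$ for revenue, and $2^n-1$ for welfare. Chawla and Roughgarden \cite{CR08} bounded the inefficiency of pricing in networks in terms of the number of monopolies. Anshelevich and Sekar \cite{AS} obtained bounds linear in that number when the inverse demand is concave or has a monotone hazard rate; we assume nothing about its shape. Amir and Gama \cite{AG} study existence, uniqueness and entry in Cournot's model of complements.

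The ordinal potential that Monderer and Shapley \cite{MS96} gave for quantity competition carries over to our game: at positive prices, every profitable deviation increases $\D(\sum_ip_i)\prod_ip_i$. Kukushkin \cite{Kuk04,Kuk15} proved acyclicity for broad classes of aggregative games with monotone best responses. Such results exclude cycles, and they give termination when prices are confined to a finite grid. They do not by themselves exclude an infinite sequence of distinct real prices, or give a time bound that is independent of the buyers' values. Our convergence proof uses the classical fact that moving two numbers towards each other, with their sum fixed, cannot increase the sum of a convex function of them \cite{HLP}. Convergence for sellers on a graph is conjectured in \cite{BBN16}; that is a different game, which we do not treat.

\medskip
Section~\ref{sec:model} sets up the model, and Section~\ref{sec:existence} locates the best equilibrium. Section~\ref{sec:dynamics} proves Theorem~\ref{thm:main-dyn}, with three proofs deferred to the appendices. Section~\ref{sec:pos}, which does not depend on Section~\ref{sec:dynamics}, proves Theorem~\ref{thm:main-pos}.

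\section{Model and Preliminaries}\label{sec:model}

There are $k\ge2$ sellers with unlimited supply and no costs. Seller $i$ posts $p_i\ge0$. The \emph{total price} is $P=\sum_ip_i$, and the revenue of seller $i$ is $p_i\D(P)$.

\medskip
\noindent\textbf{Demand Levels:}
An instance consists of values $v_1>\dots>v_n>0$ and demands $0<d_1<\dots<d_n$, with $n\ge2$. We set $\D(P)=\max\{d_j:v_j\ge P\}$ for $P\le v_1$, and $\D(P)=0$ otherwise. Let $d_0=0$ and
\[
D=\frac{d_n}{d_1},\qquad W=\frac{d_n}{\min_{2\le j\le n}(d_j-d_{j-1})}.
\]
The market is \emph{at level $j$} if $P=v_j$. The total revenue is then $R_j=v_jd_j$, and the welfare is $SW_j=\sum_{i\le j}v_i(d_i-d_{i-1})$. The monopolist revenue is $\max_jR_j$ and the optimal welfare is $SW_n$.

\medskip
\noindent\textbf{Best Responses and Equilibria:}
For $0\le x<v_1$, level $j$ is \emph{optimal against $x$} if it maximizes $(v_j-x)d_j$. If the prices of the other sellers sum to $x$, the best responses of a seller are exactly the prices $v_j-x$ with $j$ optimal against $x$. If they sum to $v_1$ or more, she earns nothing at any price. An equilibrium always means a pure Nash equilibrium, and it is \emph{non-trivial} if $\D(P)>0$. We write $y_+=\max\{y,0\}$ and
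\[
\beta=1-\frac1k,\qquad \mu(\alpha)=1-\beta+\beta\alpha .
\]

\subsection{Basic Properties}

The next two lemmas are $k$-seller versions of facts from \cite{BBN17}.

\begin{lemma}[Monotonicity]\label{lem:mono}
If $x<y$, level $i$ is optimal against $x$, and level $j$ is optimal against $y$, then $v_i\le v_j$.
\end{lemma}
\begin{proof}
Adding $(v_i-x)d_i\ge(v_j-x)d_j$ and $(v_j-y)d_j\ge(v_i-y)d_i$ gives $(y-x)(d_i-d_j)\ge0$.
\end{proof}

A non-trivial equilibrium is at one of the levels, since otherwise a seller could charge a little more and sell the same quantity.

\begin{lemma}\label{lem:eq}
There is an equilibrium at level $t$ if and only if $t$ is optimal against $\beta v_t$, that is, if and only if
\begin{equation}\label{eq:NE}
R_j\le R_t\,\mu(d_j/d_t)\qquad\text{for all }j.
\end{equation}
\end{lemma}
\begin{proof}
In an equilibrium at level $t$ we have $p_id_t\ge(v_j-v_t+p_i)d_j$ for all $i$ and $j$. Averaging over $i$ gives $(v_t-\beta v_t)d_t\ge(v_j-\beta v_t)d_j$, which rearranges to \eqref{eq:NE}. Conversely, these inequalities say that splitting $v_t$ equally is an equilibrium.
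\end{proof}

For $j<t$, inequality \eqref{eq:NE} gives $R_j\le R_t$. So an equilibrium whose level has the largest index maximizes both revenue and welfare among all equilibria. We call it a \emph{best} equilibrium.

\section{Existence and Location of the Best Equilibrium}\label{sec:existence}

Existence follows from a standard monotone iteration, as in \cite{BBN17}. The same argument shows that at every total price below that of the best equilibrium, some \emph{upward} deviation is profitable.

\begin{proposition}\label{prop:exist}
Every instance has a non-trivial equilibrium. If the best equilibrium is at level $t$, then for every $i>t$ there is $j<i$ with $R_j>R_i\,\mu(d_j/d_i)$.
\end{proposition}
\begin{proof}
Let $\tau(i)$ be a level that is optimal against $\beta v_i$. By Lemma~\ref{lem:mono}, $\tau$ is a non-decreasing map of $\{1,\dots,n\}$ to itself. If $\tau(i)\ge i$, then iterating $\tau$ from $i$ reaches a fixed point of index at least $i$, which is the level of an equilibrium by Lemma~\ref{lem:eq}. Taking $i=1$ proves existence. For $i>t$ we conclude that $j=\tau(i)$ is less than $i$. Since $i$ is not optimal against $\beta v_i$, we have $(v_j-\beta v_i)d_j>(1-\beta)R_i$, as required.
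\end{proof}

\section{Best Response Dynamics}\label{sec:dynamics}

A \emph{move} is made by one seller and is of one of two kinds. In an \emph{improvement}, she switches to a best response that strictly increases her revenue. In a \emph{reset}, a seller who has a positive price and cannot earn anything switches to price zero; this is the convention of \cite{BBN17}. A \emph{best-response dynamics} is any sequence of moves that continues as long as a move is available. The alternating process of \cite{BBN17} is the case $k=2$, except that its very first step may leave the mover's revenue unchanged.

\begin{observation}\label{obs:start}
A profile with no available move is a non-trivial equilibrium. At most $k-1$ resets precede the first improvement, and none follows it.
\end{observation}
\begin{proof}
If $P>v_1$, any seller with a positive price can improve or reset. A reset requires at least two positive prices and removes one of them. It also requires $P>v_1$, which never holds after an improvement.
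\end{proof}

We call the moves after the first improvement \emph{regular}. All but at most $k$ moves are regular, and each regular move takes the market from one level to another.

\subsection{Convergence}\label{sec:conv}

For $1\le e<n$, \emph{link} $e$ joins levels $e$ and $e+1$. Define
\[
\Delta_e=v_e-v_{e+1},\qquad l_e=\frac{\Delta_ed_e}{d_{e+1}-d_e},\qquad h_e=l_e+\Delta_e,\qquad b_e=v_e-h_e=v_{e+1}-l_e .
\]
Then $h_e\le W\Delta_e$, and for every $x$,
\begin{equation}\label{eq:link}
(v_e-x)d_e-(v_{e+1}-x)d_{e+1}=(d_{e+1}-d_e)(x-b_e).
\end{equation}

When bounding the number of regular moves, we may delete every level that is not optimal against any $x\in[0,v_1)$. No improvement ends at such a level, and the deletion changes no best response and increases neither $n$ nor $W$. (If one level remains, there are no regular moves.) After the deletion we have $b_1\ge\dots\ge b_{n-1}$, because by \eqref{eq:link} level $e+1$ can be optimal against $x$ only if $b_{e+1}\le x\le b_e$.

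We split each regular move into \emph{crossings} of single links, letting the mover pass through all the intermediate levels. Suppose she faces $x$ and moves from level $a$ to level $j$. If $j<a$, then $x\ge b_j\ge b_e$ for every link $e$ she crosses. If $j>a$, then $x\le b_{j-1}\le b_e$ for every such link. So a crossing of link $e$ is one of the following:
\begin{itemize}
\item a \emph{raise}, from level $e+1$ to level $e$, which changes a price $p\le l_e$ to $p+\Delta_e$;
\item a \emph{cut}, from level $e$ to level $e+1$, which changes a price $q+\Delta_e$ to $q\ge l_e$.
\end{itemize}
The crossing is \emph{strict} if $p<l_e$, respectively $q>l_e$. By \eqref{eq:link}, other crossings leave the mover's revenue unchanged. Hence every regular move contains a strict crossing.

\begin{theorem}\label{thm:conv}
Every best-response dynamics is finite. For fixed $k$ it has $O(Wn^{k+3})$ moves.
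\end{theorem}
\begin{proof}
Give link $e$ a \emph{marker}, equal to $l_e$ when the current level is at most $e$, and to $h_e$ otherwise. Let $X$ be the multiset of the $k$ prices and the $n-1$ markers. A raise across $e$ replaces the elements $p,h_e$ of $X$ by $p+\Delta_e,l_e$. A cut replaces $l_e,q+\Delta_e$ by $h_e,q$. In both cases the two new elements have the same sum as the old ones and lie between them. A crossing that is not strict leaves $X$ unchanged.

Call a raise across $e$ \emph{long} if $p+\Delta_e<l_e$. By convexity, no crossing increases $\sum_{y\in X}(l_e-y)_+$. This sum is at most $(k+n-1)l_e$, and a long raise across $e$ lowers it by $\Delta_e$. So the total number $L$ of long raises is at most $(n-1)(k+n-1)W$.

The points $l_1,\dots,l_{n-1}$ and the open intervals that they leave partition the line into at most $2n-1$ \emph{cells}. Consider a strict crossing of $e$ that is not a long raise. If it is a raise, then $p<l_e$ and both new elements are at least $l_e$. If it is a cut, then both new elements exceed $l_e$. Either way, both new elements lie in higher cells than the smaller old element. So the vector that counts the elements of $X$ in each cell, listed from the lowest cell up, decreases lexicographically.

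This vector is determined by the current level and the number of prices in each cell, so it takes at most $n\binom{k+2n-2}{k}$ values. There are therefore at most $(L+1)\,n\binom{k+2n-2}{k}$ strict crossings.
\end{proof}

\subsection{Time to Convergence}

For two sellers, \cite{BBN17} gives instances with two levels in which each seller moves $W-1$ times. It turns out that additional levels can add only a constant to this.

\begin{theorem}[Two sellers]\label{thm:two}
For $k=2$ and any $n$, every best-response dynamics has at most $2W+13$ moves.
\end{theorem}

The reason is that the prices of two sellers are trapped in a shrinking interval. The proof is in Appendix~\ref{app:two}. For many sellers, a rounded version of the convex sums above gives a bound that is linear in both $k$ and $W$. We prove it in Appendix~\ref{app:many}.

\begin{theorem}[Many sellers]\label{thm:many}
Every best-response dynamics has at most $(k+n)W3^n$ moves.
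\end{theorem}

The exponential factor is necessary, because a large group of sellers can simulate a binary counter. The construction is in Appendix~\ref{app:slow}.

\begin{theorem}[Slow convergence]\label{thm:slow}
For all integers $m,K,M\ge1$ there is an instance with $n=8m+7$, $k=4(m+K)+6$, $D=O(1)$ and $W=\Theta(mM)$ that has a best-response dynamics with at least $KM2^m$ moves. The implied constants are absolute.
\end{theorem}

Taking $K=M=1$ gives $2^{\Omega(n)}$ moves with $k,W=O(n)$. Taking any $K\ge m$ and any $M$ gives $\Omega(kW2^{n/8}/n)$ moves. Theorem~\ref{thm:main-dyn} follows from Observation~\ref{obs:start} and Theorems~\ref{thm:conv}--\ref{thm:slow}.

\subsection{Quality of the Outcome}

Suppose that the sellers start as a cartel. For two sellers, \cite{BBN17} shows that the dynamics can then lose a factor of $\Omega(\sqrt D)$. Convergence and the potential of \cite{MS96} give a matching guarantee for revenue when the cartel splits its price equally.

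\begin{proposition}
Every best-response dynamics that starts from the equal split of a monopolist price ends with at least a $D^{-(1-1/k)}$ fraction of the monopolist revenue.
\end{proposition}
\begin{proof}
Let the dynamics start at level $a$ and stop at level $t$. All moves are improvements, so prices stay positive and $\D(P)\prod_ip_i$ increases. By the AM--GM inequality, $d_t(v_t/k)^k\ge d_a(v_a/k)^k$. Thus $(R_t/R_a)^k\ge(d_t/d_a)^{k-1}\ge D^{-(k-1)}$.
\end{proof}

\section{The Exact Quality of the Best Equilibrium}\label{sec:pos}

We first fix the demands and find the worst values for them. Let $\gamma_1=1$ and $\gamma_j=\gamma_{j-1}/\mu(d_{j-1}/d_j)$. This sequence is increasing, and its last term is
\[
\Gamma=\gamma_n=\prod_{j=2}^n\frac{k\,d_j}{d_j+(k-1)d_{j-1}} .
\]
For $j\ge2$ we have $\gamma_j-\gamma_{j-1}=\beta\gamma_j(1-d_{j-1}/d_j)$, so
\begin{equation}\label{eq:tele}
\sum_{j=1}^n\gamma_j\Big(1-\frac{d_{j-1}}{d_j}\Big)=1+\frac{\Gamma-1}{\beta}=\frac{k\Gamma-1}{k-1}.
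\end{equation}
The optimal welfare has the same form:
\begin{equation}\label{eq:SW}
SW_n=\sum_{j=1}^nR_j\Big(1-\frac{d_{j-1}}{d_j}\Big).
\end{equation}

\begin{theorem}\label{thm:UB}
If the best equilibrium is at level $t$, then $\max_jR_j\le\Gamma R_t$ and $SW_n\le\frac{k\Gamma-1}{k-1}R_t$.
\end{theorem}
\begin{proof}
For $\alpha,\alpha'\in[0,1]$,
\[
\mu(\alpha\alpha')-\mu(\alpha)\mu(\alpha')=\beta(1-\beta)(1-\alpha)(1-\alpha')\ge0 .
\]
Hence $\mu(d_j/d_i)\ge\gamma_j/\gamma_i$ whenever $j<i$.

We show by induction on $i$ that $R_i\le\gamma_iR_t$. For $i\le t$ this holds because $R_i\le R_t$. For $i>t$, take $j<i$ as in Proposition~\ref{prop:exist}. Then
\[
R_i<\frac{R_j}{\mu(d_j/d_i)}\le\frac{\gamma_i}{\gamma_j}R_j\le\gamma_iR_t .
\]
This gives the revenue bound. The welfare bound follows from \eqref{eq:tele} and \eqref{eq:SW}.
\end{proof}

One family of values makes both bounds tight.

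\begin{theorem}\label{thm:LB}
For any $k\ge2$, any demands $d_1<\dots<d_n$ and any $\epsilon>0$, there are values for which every non-trivial equilibrium has revenue and welfare $1$, the monopolist revenue is at least $\Gamma-\epsilon$, and the optimal welfare is at least $\frac{k\Gamma-1}{k-1}-\epsilon$.
\end{theorem}
\begin{proof}
Take $0<\lambda<1$ and $v_j=\lambda^{j-1}\gamma_j/d_j$. These values decrease, since $\mu(\alpha)>\alpha$ for $\alpha<1$. For every $t\ge2$ we have $R_{t-1}=R_t\,\mu(d_{t-1}/d_t)/\lambda$, which violates \eqref{eq:NE}. So all non-trivial equilibria are at level $1$, where $R_1=SW_1=1$. As $\lambda\to1$, each $R_j$ tends to $\gamma_j$, and the claim follows from \eqref{eq:tele} and \eqref{eq:SW}.
\end{proof}

For example, with two sellers and $d_j=j$, the worst welfare ratio is exactly $4^n/\binom{2n}{n}-1\sim\sqrt{\pi n}$. It remains to find the worst demands.

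\begin{proof}[Proof of Theorem~\ref{thm:main-pos}]
Let $s_j=\ln(d_j/d_{j-1})$ for $j\ge2$. Then $\sum_js_j=\ln D$ and $\ln\Gamma=-\sum_j\ln(1-\beta+\beta e^{-s_j})$. The function $s\mapsto\ln(1-\beta+\beta e^{-s})$ is convex. By Jensen's inequality $\Gamma\le F(k,n,D)$, with equality for $d_j=D^{(j-1)/(n-1)}$. Now apply Theorems~\ref{thm:UB} and~\ref{thm:LB}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} R. Amir and A. Gama. On Cournot's theory of oligopoly with perfect complements. Working paper, El Colegio de M\'exico, 2025.
\bibitem{AS} E. Anshelevich and S. Sekar. Price competition in networked markets: How do monopolies impact social welfare? arXiv:1410.1113.
\bibitem{BBN16} M. Babaioff, L. Blumrosen and N. Nisan. Networks of complements. In \emph{ICALP}, 2016. arXiv:1605.00136.
\bibitem{BBN17} M. Babaioff, L. Blumrosen and N. Nisan. Selling complementary goods: Dynamics, efficiency and revenue. In \emph{ICALP}, pages 134:1--134:14, 2017. Full version: arXiv:1706.00219.
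\bibitem{CR08} S. Chawla and T. Roughgarden. Bertrand competition in networks. In \emph{SAGT}, 2008.
\bibitem{Cou} A. Cournot. \emph{Recherches sur les principes math\'ematiques de la th\'eorie des richesses}. 1838.
\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya. \emph{Inequalities}. Cambridge University Press, 1934.
\bibitem{Kuk04} N. S. Kukushkin. Best response dynamics in finite games with additive aggregation. \emph{Games and Economic Behavior}, 48:94--110, 2004.
\bibitem{Kuk15} N. S. Kukushkin. Cournot t\^atonnement in aggregative games with monotone best responses. MPRA Paper 66976, 2015.
\bibitem{MS96} D. Monderer and L. S. Shapley. Potential games. \emph{Games and Economic Behavior}, 14:124--143, 1996.
\end{thebibliography}

\appendix

\section{Two Sellers: Proof of Theorem~\ref{thm:two}}\label{app:two}

Scale the demands so that $d_n=W$ and $d_j-d_{j-1}\ge1$ for $j\ge2$. In this appendix moves are not split: a \emph{raise} or a \emph{cut} is a whole regular move that increases or decreases a price.

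Let $x_0,x_1$ be the prices after the first improvement, where $x_1$ belongs to the seller who made it. From then on the sellers alternate. Number the regular moves $0,\dots,N-1$, so that move $t$ replaces $x_t$ by a best response $x_{t+2}$ to $x_{t+1}$. For $0\le t\le N$ let $P_t=x_t+x_{t+1}$ and $Q_t=\D(P_t)$. The level with value $P_t$ is optimal against $x_t$. Since move $t$ is an improvement, we have $x_t\ne x_{t+1}$ and
\begin{equation}\label{eq:profit}
x_{t+2}Q_{t+1}>x_tQ_t .
\end{equation}
By Lemma~\ref{lem:mono}, move $t$ is a raise if $x_t<x_{t+1}$, and a cut if $x_t>x_{t+1}$.

\begin{lemma}[Nesting]\label{lem:nest}
If move $t$ is a raise, then $x_s>x_t$, $P_s\ge P_t$ and $Q_s\le Q_t$ for all $s>t$ for which these quantities are defined. If move $t$ is a cut, the reverse inequalities hold.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mono} it suffices to prove the inequality for $x_s$. We use backward induction on $t$ and treat a raise; a cut is symmetric. We know that $x_{t+1},x_{t+2}>x_t$, which settles $t=N-1$. If move $t+1$ is a raise, then $x_s>x_{t+1}>x_t$ for all $s\ge t+2$. If it is a cut, then $x_s<x_{t+1}$ for all $s\ge t+2$. In that case $x_s>x_t$ implies $P_s\ge P_t$, and hence $x_{s+1}=P_s-x_s>P_t-x_{t+1}=x_t$. Induction on $s$ finishes the proof.
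\end{proof}

A \emph{run} is a maximal block of consecutive raises or of consecutive cuts.

\begin{lemma}\label{lem:runs}
Let $t\le u$ be raises, and let $g$ be the number of runs of raises that meet $[t,u]$. Then
\[
g\Big(1-\frac{Q_{u+1}}{Q_u}\Big)<1-\frac{x_t}{x_{u+2}} .
\]
\end{lemma}
\begin{proof}
Let $\Delta=x_{u+2}-x_u=P_{u+1}-P_u$. By Lemma~\ref{lem:nest}, $x_s$ increases as $s$ ranges over the raises. Suppose that two raises $s<s'\le u$ are separated by a run of cuts and nothing else. The same lemma gives $x_{s'-1}\le x_{s+1}$, $P_{s'-1}\ge P_{u+1}$ and $P_s\le P_u$. Therefore
\[
x_{s'}-x_s=(P_{s'-1}-P_s)+(x_{s+1}-x_{s'-1})\ge\Delta .
\]
There are $g-1$ such pairs in $[t,u]$, so $x_{u+2}-x_t\ge g\Delta$. Finally, \eqref{eq:profit} gives $\Delta/x_{u+2}>1-Q_{u+1}/Q_u$.
\end{proof}

\noindent\textbf{Counting raises.}
Suppose there are $\rho\ge1$ raises, forming $g$ runs, and let $u$ be the last raise. The demand $Q_s$ is non-increasing as $s$ ranges over the raises, and it drops by at least $1$ between adjacent raises of the same run. Thus $Q_u\le W-(\rho-g)$. Since $Q_u-Q_{u+1}\ge1$, Lemma~\ref{lem:runs} gives $g<Q_u$. Hence $\rho<W$.

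\medskip
\noindent\textbf{Counting cuts.}
Let $s_1<\dots<s_J$ be the cuts that are immediately followed by a cut. The number of cuts is $J$ plus the number of runs of cuts. If $J=0$ this is less than $W+1$, so assume $J\ge1$. Put $a_i=Q_{s_i}$. By Lemma~\ref{lem:nest},
\begin{equation}\label{eq:a}
a_{i+1}\ge Q_{s_i+1}\ge a_i+1 .
\end{equation}
The moves $s_1,\dots,s_J$ divide the other moves into stretches numbered $0,\dots,J$. Let $g_i$ be the number of runs of raises in stretch $i$. The number of cuts is at most
\begin{equation}\label{eq:cuts}
J+1+\sum_{i=0}^Jg_i=2+g_0+g_J+\sum_{i=1}^{J-1}(g_i+1).
\end{equation}
Suppose $g_i>0$, and let $t$ and $u$ be the first and last raises of stretch $i$.
\begin{itemize}
\item If $i\ge1$, then $t=s_i+2$. Lemma~\ref{lem:nest} and \eqref{eq:profit} give $x_t/x_{u+2}>x_t/x_{s_i}>a_i/Q_{s_i+1}$.
\item If $i<J$, then move $u+1$ is a cut and $u+1\le s_{i+1}$, so $Q_{u+1}\le a_{i+1}$. Also, $Q_u\ge Q_{s_J+2}\ge a_J+2\ge a_{i+1}+(J-i+1)$.
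\end{itemize}
Substituting these bounds and \eqref{eq:a} into Lemma~\ref{lem:runs} gives $g_0\le a_1+1$, $g_J\le W-a_J$, and
\[
g_i\le(a_{i+1}-a_i)\Big(\frac1{a_{i+1}}+\frac1{J-i+1}\Big)\qquad(0<i<J).
\]
These three inequalities also hold trivially for a stretch with no raises.

Note that $a_{i+1}>i$. So for $4\le i\le J-3$ we have $g_i\le(a_{i+1}-a_i)/2$. As $g_i$ is an integer and $a_{i+1}-a_i\ge1$, this implies $g_i+1\le a_{i+1}-a_i$. For the at most five other indices $0<i<J$ we have $g_i\le1+(a_{i+1}-a_i)/2$, and so $g_i+1\le a_{i+1}-a_i+3/2$. Thus \eqref{eq:cuts} is at most
\[
2+(a_1+1)+(W-a_J)+(a_J-a_1)+\tfrac{15}2<W+11 .
\]
Adding the raises and at most two moves that are not regular proves the theorem. \qed

\section{Many Sellers: Proof of Theorem~\ref{thm:many}}\label{app:many}

We use the crossings of Section~\ref{sec:conv}. The crossings of a link $f$ alternate between raises and cuts. Group them into consecutive pairs, leaving at most one crossing unpaired. A pair consists of a raise from some $p$ and a cut to some $q$, with $p\le l_f\le q$. Call it \emph{loose} if $p<q$, and let $N_f$ be the number of loose pairs of link $f$. Every strict crossing is unpaired or belongs to a loose pair.

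Order the links lexicographically by $(l_f,\Delta_f)$, breaking ties arbitrarily, and write $\prec$ for this order. Fix a link $e$ and define
\[
\chi(y)=\left\lceil\frac{(l_e-y)_+}{\Delta_e}\right\rceil+\left\lfloor\frac{(h_e-y)_+}{\Delta_e}\right\rfloor .
\]
This function is non-increasing, and $0\le\chi(y)\le2W$ for $y\ge0$. Moreover $\chi(y)=0$ for $y>l_e$, $\chi(l_e)=1$, and $\chi(y)-\chi(y+\Delta_e)=2$ for $y<l_e$.

Together, the two crossings of a pair of link $f$ change $\sum_i\chi(p_i)$ by
\[
c=\big[\chi(q)-\chi(q+\Delta_f)\big]-\big[\chi(p)-\chi(p+\Delta_f)\big].
\]
If the pair is not loose, then $c=0$. For a loose pair we have three bounds.
\begin{itemize}
\item Always $c\le2$. Indeed, each of the two terms of $\chi$ is convex before rounding, and would then contribute at most $0$. Rounding adds less than $2$, and the result is an integer, so each term contributes at most $1$.
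\item If $l_f>l_e$, the first bracket is $0$, so $c\le0$.
\item If $l_f=l_e$ and $\Delta_f\ge\Delta_e$, then $c\le-1$. For $q>l_e$, the first bracket is $0$ and the second is at least $1$. For $q=l_e$ we have $p<l_e$, so the first bracket is $1$ and the second is at least $2$.
\end{itemize}
The sum $\sum_i\chi(p_i)$ starts at no more than $2kW$ and stays non-negative. Each of the at most $n-1$ unpaired crossings adds at most $2W$ to it. Therefore
\[
N_e\le2(k+n-1)W+2\sum_{f\prec e}N_f .
\]
Induction along $\prec$ gives $\sum_eN_e\le(k+n-1)W(3^{n-1}-1)$. The number of moves is at most $k+(n-1)+2\sum_eN_e\le(k+n)W3^n$. \qed

\section{Slow Convergence: Proof of Theorem~\ref{thm:slow}}\label{app:slow}

We specify the links first and derive the instance from them. Take a list of intervals $[l_e,h_e]$, $1\le e<n$, of lengths $\Delta_e>0$. A \emph{walk} starts from a level and $k$ real prices, and takes steps of two kinds. At level $e$, a cut lowers a price above $h_e$ by $\Delta_e$ and leads to level $e+1$. At level $e+1$, a raise increases a price below $l_e$ by $\Delta_e$ and leads to level $e$. The walk is \emph{proper} if each step leaves the mover's price in $[l_{j-1},h_j]$, where $j$ is the new level, $l_0=-\infty$ and $h_n=\infty$.

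\begin{lemma}\label{lem:realize}
Suppose that every $l_e$ is positive and that $l_e<h_{e+1}$ for all $e$. Then a proper walk with positive prices that visits level $n$ is a sequence of improvements in an instance with $d_1=1$ and $d_{e+1}=d_eh_e/l_e$.
\end{lemma}
\begin{proof}
Let the value of the starting level be the starting total price, and define the other values by $v_e-v_{e+1}=\Delta_e$. The total price always equals the value of the current level, so $v_n>0$. The numbers $l_e,h_e$ that Section~\ref{sec:conv} assigns to this instance are the given ones, and $b_e-b_{e+1}=h_{e+1}-l_e>0$. By \eqref{eq:link}, level $j$ is then optimal against $x$ exactly when $l_{j-1}\le v_j-x\le h_j$. So each step ends at a best response. By \eqref{eq:link} again, it strictly increases the mover's revenue.
\end{proof}

Translating all prices and intervals by a constant preserves walks and properness. So does \emph{mirroring}, which negates all prices and intervals, reverses the list, and exchanges raises with cuts. We build the walk around price $0$ and translate it at the end. Let
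\[
\delta=\frac1{2M+2},\qquad \delta_j=2^{j-m}\delta,\qquad z_j=-4j-2\qquad(0\le j\le m).
\]

\noindent\textbf{Step 1: Two binary counters.}
For $0\le j<m$ let $A_j=[z_{j+1}+\delta_j,\,z_j]$ and $B_j=[z_{j+1}-\delta_j,\,z_j]$. Start with the list
\[
-B_{m-1},-A_{m-1},\dots,-B_0,-A_0,\ [-2,2],\ A_0,B_0,\dots,A_{m-1},B_{m-1},
\]
which is its own mirror image. For $j<m$, \emph{station $j$} is the level just before $A_j$. Station $m$ is the last level. For each $0\le j\le m$, one seller holds the role of \emph{keeper $j$}. The keeper is \emph{fresh} if her price is $z_j-\delta_j$, and \emph{spent} if it is $z_j+\delta_j$.

We define a procedure $\mathrm{Call}(j)$. It begins at station $j$ with a \emph{caller} whose price is $z_j+\delta_j$. It ends at station $j$ and returns a seller, other than the keeper, whose price is $z_j-\delta_j$.
\begin{itemize}
\item If keeper $j$ is fresh, no step is taken. The caller becomes keeper $j$, now spent, and the former keeper is returned.
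\item If keeper $j$ is spent and $j<m$, the caller cuts across $A_j$ to $z_{j+1}+\delta_{j+1}$, and the keeper cuts across $B_j$ to $z_{j+1}$. Run $\mathrm{Call}(j+1)$ with the same caller. The returned seller raises across $B_j$ from $z_{j+1}-2\delta_j$. Then the seller left at $z_{j+1}$ raises across $A_j$. Both now have price $z_j-\delta_j$. One of them becomes keeper $j$, now fresh, and the other is returned.
\end{itemize}
The mirrored procedure $\mathrm{Call}'(j)$ has its own $m+1$ keepers. There is one further seller, whose initial price is $2+\delta_0$.

A \emph{round} starts at the level just before $[-2,2]$. The seller at $2+\delta_0$ cuts across this interval to $z_0+\delta_0$ and is the caller in $\mathrm{Call}(0)$. The returned seller raises across it to $2-\delta_0$ and is the caller in $\mathrm{Call}'(0)$. That call returns a seller at $2+\delta_0$, so another round can start.

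Initially, all keepers of index below $m$ are fresh. Every second execution of $\mathrm{Call}(j)$ runs $\mathrm{Call}(j+1)$. Hence $\mathrm{Call}(m)$ and then $\mathrm{Call}'(m)$ are executed exactly in the rounds whose number is divisible by $2^m$. The rounds can go on as long as these two calls find their keepers fresh.

\medskip
\noindent\textbf{Step 2: Making the walk proper.}
In the list above, $l_e\le h_{e+1}$ for all $e$, and all lengths lie in $[3,5]$. Every cut across $e$ ends at most $\delta\le1/4$ above $l_e$, and every raise ends at most $\delta$ below $h_e$.

Replace each interval $I$ by $I+1$ followed by $I-1$. Replace each seller, with price $p$, by two twins with prices $p+1$ and $p-1$. Replace each step by two steps, in which each twin crosses her own copy of the interval. The new list is still its own mirror image, and it satisfies $h_{e+1}\ge l_e+1$ for all $e$. So the new walk is proper.

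\medskip
\noindent\textbf{Step 3: Refreshing the last keepers.}
Write $z=z_m$ and $C=[z-2\delta,z]$. Insert $C-1$ followed by $C+1$ at the beginning of the list. Add a group of $K$ sellers with price $z-2$ and a group of $K$ sellers with price $z$. Add the mirror images of these intervals at the end of the list, and the mirror images of these sellers.

Whenever $\mathrm{Call}'(m)$ is executed, the walk is at the level just after $C+1$. At that moment we take four extra steps. A seller of the second group raises across $C+1$, and a seller of the first group raises across $C-1$. Then the twins of the spent keeper $m$, whose prices are $z-1+\delta$ and $z+1+\delta$, cut across $C-1$ and $C+1$ respectively. The walk is back at the same level, and keeper $m$ is fresh. Symmetrically, whenever $\mathrm{Call}(m)$ is executed we refresh the mirrored keeper $m$. We start with keeper $m$ fresh and the mirrored keeper $m$ spent.

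Each added seller starts at distance $1$ below the upper end of her interval. After at most $M-1$ raises this distance is still at least $4\delta$, so she can raise $M$ times. The same holds in the mirror image. The walk can therefore run for $KM2^m$ rounds, and it visits the last level.

The walk is still proper. A raise across $C+1$ ends above $z$, hence above $C-1$. A cut across $C-1$ ends below $z+1$. The interval $C+1$ and the prices that cross it are negative, while the next interval and the prices that cross it are positive. The other end of the list is symmetric. These comparisons also show that $l_e<h_{e+1}$ holds throughout.

\medskip
\noindent\textbf{Step 4: The parameters.}
There are $2(4m+1)+4$ intervals, so $n=8m+7$. There are $k=2(2m+3)+4K$ sellers. All prices and endpoints have absolute value at most $4(m+1)$. Translate them by $8(m+1)$, so that they lie in $[4(m+1),12(m+1)]$, and apply Lemma~\ref{lem:realize}. Since $2\delta\le\Delta_e\le5$,
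\[
D=\prod_e\Big(1+\frac{\Delta_e}{l_e}\Big)\le\exp\Big(\frac{5(8m+6)}{4(m+1)}\Big)\le\exp(10),
\qquad
d_{e+1}-d_e\ge\frac{\Delta_e}{l_e}\ge\frac1{12(m+1)(M+1)} .
\]
Hence $W=O(mM)$. Also $W\ge h_1/\Delta_1\ge4(m+1)(M+1)$. The walk has at least $KM2^m$ steps, and continuing it arbitrarily gives the required best-response dynamics. \qed

\end{document}
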